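\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Optimal conditions for the asymptotic structure\\
of steady plane flow around a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the far field of every plane steady Stokes or Navier-Stokes flow of sublinear growth around a rotating obstacle, assuming only that the external force is $O(|x|^{-1})$. Up to an error $O(|x|^{-1})$, the flow is a constant plus a circular flow governed by the torque. This yields a necessary and sufficient condition for decay at the rate $|x|^{-1}$. No smallness is required, and the Dirichlet integral may be infinite. The conditions on the force, the growth and the flux are optimal.
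\end{abstract}

\section{Introduction}

Consider a viscous incompressible fluid filling an exterior domain $\Omega\subset\R^2$ with smooth boundary. When the obstacle is at rest, the Stokes paradox says that a linear flow is unbounded unless the net force vanishes, see Chang and Finn \cite{CF}. The situation changes when the obstacle rotates with constant angular velocity $a\ne0$. Steady flows in the frame of the obstacle obey
\begin{equation}\label{sys}
-\Delta u-a(x^\perp\cdot\nabla u-u^\perp)+\kappa\,u\cdot\nabla u+\nabla p=f,
\qquad \dv u=0\qquad\text{in }\Omega,
\end{equation}
where $x^\perp=(-x_2,x_1)^T$. Here $\kappa=0$ for the Stokes system and $\kappa=1$ for the Navier-Stokes system.

Hishida \cite[Theorem 2.1]{H} discovered that rotation removes the paradox. He considered solutions for $\kappa=0$ such that $u=o(|x|)$, or $\nabla u\in L^q$ near infinity for some $q\in(1,\infty)$. Under the conditions
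\begin{equation}\label{old}
\int_\Omega|x||f|\,dx<\infty,\qquad f(x)=O\big(|x|^{-3}(\log|x|)^{-1}\big),
\end{equation}
he proved that $u-u_\infty=O(|x|^{-1})$ for a constant vector $u_\infty$. With $o$ in place of $O$ in \eqref{old}, he obtained
\begin{equation}\label{oldrep}
u(x)-u_\infty=\frac{\alpha x^\perp-2\beta x}{4\pi|x|^2}+o(|x|^{-1}),
\end{equation}
where $\alpha$ is the total torque and $\beta$ is the flux.

Higaki, Maekawa and Nakahara extended the linear theory to the scale-critical forces $f=\dv F$ with $F=O(|x|^{-2})$ in \cite{HMN1}, and to $f=O(|x|^{-3})$ in the whole plane in \cite{HMN2}. They used it to construct small Navier-Stokes flows with the profile $x^\perp/|x|^2$. Flows around a fast rotating disk were constructed by Gallagher, Higaki and Maekawa \cite{GHM}. Hishida and Kyed \cite{HK} proved \eqref{oldrep}, with remainder $O(|x|^{-1-\delta})$, $0<\delta<1/2$, for any Navier-Stokes flow with $\beta=0$ for which $\sup|x||u|$, $\sup|x|^{3+\delta}|f|$, the torque and certain local norms are small.

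We show that the true threshold for the force is $|x|^{-1}$, two powers weaker than scaling suggests. The only further information needed about $f$ is one function of one variable, its torque over large disks. In terms of this function we characterize both the decay $u-u_\infty=O(|x|^{-1})$ and the asymptotic representation. The result holds in the whole class of solutions considered in \cite{H}. It holds for the Navier-Stokes system as well, with data of any size, provided that $\beta\notin(0,4\pi]$, and it fails for every flux in that interval. Our constants depend on the solution. We do not study the limit $a\to0$, which is a main concern of \cite{HMN1,HK}.

As in \cite{HK}, we split the velocity into its average over rotations and an oscillating part. The average solves an ordinary differential equation. We prove that the oscillating part, up to a constant, decays as fast as the force, down to the rate $|x|^{-2}$. Instead of a fundamental solution we use energy estimates for the vorticity between closed streamlines, in the spirit of the Prandtl-Batchelor argument \cite{Ba}.

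The main difficulty arises for $\kappa=1$. The streamlines of $u-ax^\perp$ may then deviate from circles by $o(|x|)$, and we have to prove that they approach concentric circles. Linear flows with elliptic streamlines are exact solutions, so a perturbation argument cannot exclude an eccentricity which tends to zero very slowly. We exclude it by a monotonicity formula in streamline (von Mises) coordinates, see Lemma \ref{mono}. For comparison, Hamel and Nadirashvili \cite{HN} obtain asymptotically circular streamlines for Euler flows from the assumption that the radial velocity is $o(|x|^{-1})$.

Section \ref{results} contains the theorems and the examples which show their optimality. Section \ref{vort} provides the estimates of the vorticity. In Section \ref{centre}, which is needed only for $\kappa=1$, we find the centre of the streamlines. The last two sections complete the proofs.

\section{Results}\label{results}

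We first fix notation. Let $B_r(x)$ be the open disk, $\nu$ the outward unit normal to $\partial\Omega$, and $T(u,p)=\nabla u+(\nabla u)^T-p\mathbb I$. Fix $R_0$ with $\R^2\setminus\Omega\subset B_{R_0}(0)$. As in \cite{H}, a solution of \eqref{sys} is a pair $\{u,p\}\in H^1_{loc}(\overline\Omega)\times L^2_{loc}(\overline\Omega)$ which is smooth in $\Omega$, and $T(u,p)\nu$ is understood in $H^{-1/2}(\partial\Omega)$. No bound on the derivatives of $f$ is assumed. We set
\[
\beta=\int_{\partial\Omega}\nu\cdot u\,d\sigma,\qquad \mu=2-\frac{\kappa\beta}{2\pi}.
\]
In polar coordinates $(r,\theta)$, the mean of a function $F$ over $\theta$ is $\overline F$. For a field $w=w^re_r+w^\theta e_\theta$ we put $\overline w=\overline{w^r}e_r+\overline{w^\theta}e_\theta$. We write $\widetilde F=F-\overline F$ and $\widetilde w=w-\overline w$. These averages over rotations commute with $\nabla$, $\dv$, $\curl$ and $\Delta$.

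Given $u_\infty\in\R^2$, the system \eqref{sys} keeps its form under the change of variables
\begin{equation}\label{shift}
y=x-c,\quad c=-\frac{\kappa u_\infty^\perp}{a},\qquad
u_*=u-u_\infty,\quad p_*=p+a\,u_\infty^\perp\cdot x.
\end{equation}
Note that $c=0$ for the Stokes system. For large $r$ we define the circulation and the total torque about $c$ by
\begin{align*}
\Gamma(r)&=\int_{|y|=r}\frac{y^\perp}{r}\cdot u\,d\sigma,\\
M(r)&=\int_{\partial\Omega}y^\perp\cdot\big\{\big(T(u_*,p_*)+a\,u_*\otimes y^\perp-\kappa\,u_*\otimes u_*\big)\nu\big\}d\sigma
+\int_{\Omega\cap B_r(c)}y^\perp\cdot f\,dx.
\end{align*}
Multiply the equation for $u_*$ by $y^\perp$ and integrate over $\Omega\cap B_r(c)$. In polar coordinates about $c$, with $V=\overline{u_*^\theta}=\Gamma/(2\pi r)$, this gives $M=-2\pi r^3(V/r)'+2\pi\kappa r^2\,\overline{u_*^ru_*^\theta}$. Since $\overline{u_*^r}=-\beta/(2\pi r)$, we have
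\begin{equation}\label{ode}
\mu\Gamma-r\Gamma'=M-2\pi\kappa r^2\,\overline{\widetilde u_*^{\,r}\,\widetilde u_*^{\,\theta}}.
\end{equation}

The first theorem needs no condition on the torque or the flux.

\begin{theorem}\label{structure}
Let $a\in\R\setminus\{0\}$ and $\kappa\in\{0,1\}$. Let $\{u,p\}$ be a solution of \eqref{sys} with
\begin{equation}\label{force}
|f(x)|\le\frac{C}{1+|x|}.
\end{equation}
Assume either

\emph{(i)} $\nabla u\in L^q(\Omega\setminus B_{R_0}(0))$ for some $q\in(1,\infty)$, or

\emph{(ii)} $u(x)=o(|x|)$ as $|x|\to\infty$.

\noindent
Then $\Gamma(r)=o(r^2)$, and there is $u_\infty\in\R^2$ such that, with the notation \eqref{shift},
\begin{gather}
u(x)=u_\infty+\frac{\Gamma(|y|)\,y^\perp-\beta y}{2\pi|y|^2}+O(|x|^{-1})\qquad(|x|\to\infty),\label{main}\\
\mu\Gamma(r)-r\Gamma'(r)=M(r)+\kappa\,O(1)\qquad(r\to\infty).\label{main2}
\end{gather}
If $f=o(|x|^{-1})$, then $O$ can be replaced by $o$ in both formulae.
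\end{theorem}

The condition $\kappa\beta\notin(0,4\pi]$, which is void for the Stokes system, means that $\mu\ge2$ or $\mu<0$. In these cases we define the averaged torque by
\[
M_*(r)=\mu r^\mu\int_r^\infty\frac{M(s)}{s^{\mu+1}}\,ds\quad(\mu\ge2),\qquad
M_*(r)=|\mu|r^\mu\int_{r_0}^r\frac{M(s)}{s^{\mu+1}}\,ds\quad(\mu<0),
\]
with a fixed large $r_0$. The first integral is improper, and we will see that it converges. If $M$ is bounded, or tends to $\alpha$, then the same holds for $M_*$.

\begin{theorem}\label{criterion}
In the situation of Theorem \ref{structure}, suppose that $\kappa\beta\notin(0,4\pi]$.
\begin{enumerate}
\item \emph{(decay)} We have $u-u_\infty=O(|x|^{-1})$ if and only if $M_*$ is bounded.

\item \emph{(representation)} Let $f=o(|x|^{-1})$ and $\alpha\in\R$. Then
\begin{equation}\label{rep}
u(x)-u_\infty=\frac{\alpha}{4\pi-\kappa\beta}\,\frac{x^\perp}{|x|^2}-\frac{\beta}{2\pi}\,\frac{x}{|x|^2}+o(|x|^{-1})
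\end{equation}
if and only if $M_*(r)\to\alpha$ as $r\to\infty$.

\item \emph{(remainder)} Let $\kappa\beta\le0$, $s>1$ and $s\neq2$. If $f=O(|x|^{-s})$ and $M(r)=\alpha+O(r^{1-s})$, then the remainder in \eqref{rep} is $O(|x|^{-\min\{s,2\}})$.

\item \emph{(energy)} If $f=O(|x|^{-s})$ for some $s>1$ and $M_*$ is bounded, then $\nabla u\in L^2(\Omega)$, the mean of $p_*$ over $|y|=r$ has a limit $p_\infty$, and
\begin{align*}
\frac12\int_\Omega|\nabla u+(\nabla u)^T|^2dx
&=\int_{\partial\Omega}\big(T(u_*,p_*-p_\infty)\nu\big)\cdot u_*\,d\sigma+\int_\Omega f\cdot u_*\,dx\\
&\quad+\frac12\int_{\partial\Omega}\nu\cdot(ay^\perp-\kappa u_*)\,|u_*|^2\,d\sigma.
\end{align*}
\end{enumerate}
\end{theorem}

If $|x|f\in L^1(\Omega)$, then $M(r)$ converges whatever $c$ is. Thus the pointwise condition in \eqref{old} can be relaxed to $O(|x|^{-1})$ for the decay and to $o(|x|^{-1})$ for the representation. If $u\to0$ at infinity, then $u_\infty=c=0$, and the criterion for decay involves only $f$ and $\mu$. The pressure need not decay under \eqref{force}, as $u=0$, $p=\log|x|$ shows.

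For the Stokes system, the criterion also decides the solvability of the boundary value problem. We make no claim about existence for $\kappa=1$.

\begin{theorem}\label{existence}
Let $\kappa=0$ and $a\ne0$, and let $f\in C^\infty(\Omega)$ satisfy \eqref{force}. Then \eqref{sys} has a solution with $u|_{\partial\Omega}=ax^\perp$ and $u=O(|x|^{-1})$ if and only if the improper integral
\begin{equation}\label{gamma0}
\Gamma_0(r)=r^2\int_r^\infty\Big(\int_{\Omega\cap B_s(0)}x^\perp\cdot f\,dx\Big)\frac{ds}{s^3}
\end{equation}
converges and is bounded for $r\ge R_0$. The velocity is unique.
\end{theorem}

We close the section with examples in $\Omega=\{|x|>1\}$ which show that the hypotheses are sharp.

\smallskip
\emph{The force.} Let $u=\nabla^\perp(\ell(r)\cos2\theta)$ and $p=0$, where $\nabla^\perp=(-\partial_2,\partial_1)^T$, and define $f$ by \eqref{sys}. Then $\beta=\Gamma=0$, and $M=0$ by \eqref{ode}. Suppose that $\ell\ge1$ and that $r^j\ell^{(j)}$ is bounded for $j=1,2,3$. Then $u\to0$, $f=O(\ell/r)$ and $u^r=2\ell r^{-1}\sin2\theta$. Since $\ell$ may tend to infinity arbitrarily slowly, no unbounded factor can be allowed in \eqref{force}. The choice $\ell=1$ shows that \eqref{rep} needs $f=o(|x|^{-1})$. The choice $\ell=r^{-1}\sin r$ gives $|u|+|f|=O(|x|^{-1})$ and $\nabla u\notin L^2(\Omega)$, so the energy statement needs $s>1$.

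\emph{The growth.} The irrotational field $u=(x_1,-x_2)^T$ solves both systems with $f=0$ and a quadratic pressure, and it violates \eqref{main}. Hence neither $q=\infty$ in (i) nor $O(|x|)$ in (ii) is admissible.

\emph{The flux.} Let $\kappa=1$ and $0<\beta\le4\pi$. Take $\Gamma=r^\mu$ if $\beta<4\pi$, and $\Gamma=\log r$ if $\beta=4\pi$. The spiral flow $u=(\Gamma x^\perp-\beta x)/(2\pi|x|^2)$ of G. Hamel \cite{Ham} solves \eqref{sys} with $f=0$. It satisfies (ii) and has constant torque, but it is not of the form $u_\infty+O(|x|^{-1})$.

\section{Vorticity and streamlines}\label{vort}

Theorems \ref{structure} and \ref{criterion} are invariant under the Navier-Stokes scaling and under reflections. We therefore take $a=-1$ until the proof of Theorem \ref{existence}. All estimates concern large $|x|$. The constants in $\lesssim$ and $O(\cdot)$ may depend on the solution. We set $A_R=\{R<|x|<2R\}$.

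\begin{lemma}\label{growth}
Under \eqref{force}, condition \emph{(i)} implies \emph{(ii)}.
\end{lemma}

\begin{proof}
Fix $q_0\in(1,2)$ with $q_0\le q$. Then $\|\nabla u\|_{L^{q_0}(B_2(x))}\to0$ as $|x|\to\infty$. The Poincar\'e inequality along a chain of disks shows that the mean of $u$ over $B_1(x)$ is $o(|x|)$. Let $\ell=1/|x|$, and let $b$ be the mean over $B_\ell(x)$. By the Sobolev-Poincar\'e inequality the two means differ by $O(\ell^{1-2/q_0})$, so $b=o(|x|)$.

The field $w(z)=\ell(u(x+\ell z)-b)$ tends to zero in $W^{1,q_0}(B_1(0))$. It is solenoidal and solves
\[
-\Delta w+\big(\ell(x+\ell z)^\perp+\kappa\ell b+\kappa w\big)\cdot\nabla w-\ell^2w^\perp+\nabla\pi=\ell^3(f+b^\perp).
\]
The coefficients of the linear terms and the right-hand side are uniformly bounded, and $W^{1,q_0}\subset L^s$ for some $s>2$. Interior estimates for the Stokes system (see \cite[Chapter IV]{Ga}) turn a bound in $L^s$ into a local bound in $W^{1,s/2}$. After finitely many steps $w$ is bounded in a H\"older space on $B_{1/2}(0)$. Hence $w(0)\to0$, that is, $u(x)=b+o(|x|)$.
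\end{proof}

From now on we assume \eqref{force} and (ii). For $|x|>R_0$ write $u=\nabla^\perp\psi-\beta x/(2\pi|x|^2)$, and set
\[
\omega=\curl u,\qquad \Psi=\frac{|x|^2}2+\kappa\psi,\qquad \Phi=p+x^\perp\cdot u+\frac\kappa2|u|^2.
\]
Then $\nabla\Psi=x+o(|x|)$ and $\Delta\Psi=2+\kappa\omega$. We have $\Delta u=\nabla^\perp\omega$, $x^\perp\cdot\nabla u-u^\perp=\nabla(x^\perp\cdot u)-\omega x$ and $u\cdot\nabla u=\omega u^\perp+\nabla|u|^2/2$. So \eqref{sys} becomes
\begin{equation}\label{bern}
\nabla\Phi-\omega\nabla\Psi=h,\qquad h:=\nabla^\perp\omega+g,\qquad g:=f+\frac{\kappa\beta\,\omega\,x^\perp}{2\pi|x|^2}.
\end{equation}

We call a positive nonincreasing function $\phi$ on $[1,\infty)$ \emph{admissible} if
\[
\phi(r)\lesssim\phi(2r),\qquad \phi(r)\lesssim r^{-1},\qquad |f(x)|+|x|^{-2}|u(x)|\lesssim\phi(|x|).
\]
The function $1/r$ is always admissible.

\begin{lemma}\label{dyadic}
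If $\phi$ is admissible, then
\[
\|\nabla^2u\|_{L^2(A_R)}+R^{-1}\|\nabla u\|_{L^2(A_R)}+\|h\|_{L^2(A_R)}\lesssim R\phi(R).
\]
\end{lemma}

\begin{proof}
Take a cut-off function of the form $\chi=\chi_0(\Psi/R^2)$, equal to one for $R/2<|x|<4R$ and supported in $R/4<|x|<8R$. Then $|\nabla\chi|\lesssim1/R$. Multiply \eqref{bern} by $\nabla^\perp(\chi^4\omega)$ and integrate. The left-hand side gives zero, because
\[
\omega\nabla\Psi\cdot\nabla^\perp(\chi^4\omega)=\nabla\Psi\cdot\nabla^\perp(\chi^4\omega^2/2).
\]
For $I=\|\chi^2\nabla\omega\|_{L^2}$ and $J=R^{-1}\|\chi\omega\|_{L^2}$ we obtain $I\lesssim J+R\phi(R)$. On the other hand, $\int\chi^2\omega^2=-\int u\cdot\nabla^\perp(\chi^2\omega)$ gives $J^2\lesssim R\phi(R)(I+J)$. Thus $I+J\lesssim R\phi(R)$. The interior estimate for $\Delta u=\nabla^\perp\omega$ finishes the proof.
\end{proof}

For large $s$ the level set $\{\Psi=s\}$ is a smooth graph $r=r(s,\theta)$, with $r\sim\sqrt{2s}$, $rr_s\to1$ and $r_\theta=o(r)$. Subscripts $s,\rho,t,\theta$ denote derivatives. We call these curves streamlines, ignoring the flux, and label them by the number $\rho$ given by
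\begin{equation}\label{label}
\rho^{-2}=\frac1{2\pi}\int_0^{2\pi}r(s,\theta)^{-2}\,d\theta.
\end{equation}
Differentiation shows that $\rho\rho_s\to1$. We thus obtain coordinates $x=X(\rho,\theta)=r(\rho,\theta)e_r$ near infinity, and uniformly in $\theta$,
\begin{equation}\label{coord}
r/\rho\to1,\quad r_\rho\to1,\quad r_\theta/\rho\to0,\qquad \Psi_\rho=\lambda\rho,\quad\lambda=\lambda(\rho)\to1.
\end{equation}
For $\kappa=0$ these are the polar coordinates. We denote by $\av F$ the mean over $\theta$ at fixed $\rho$, and put $F^\circ=F-\av F$ and $\|F\|=\av{|F|^2}^{1/2}$. Equation \eqref{bern} gives
\begin{equation}\label{bern2}
\Phi_\theta=h\cdot X_\theta,\qquad \|\Phi^\circ\|\lesssim\rho\|h\|,\qquad
\lambda\rho\,\omega^\circ=\partial_\rho\Phi^\circ-(h\cdot X_\rho)^\circ.
\end{equation}

The next lemma localizes Lemma \ref{dyadic} to rings of bounded width.

\begin{lemma}\label{thin}
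Let $\phi$ be admissible and $\omega_R=\av\omega(R)$. Then $|\omega_R|\lesssim R\phi(R)$ and, for every fixed $L>0$,
\[
\int_{R-L}^{R+L}\big(\|h\|^2+\|\omega-\omega_R\|^2\big)\,d\rho\lesssim\phi(R)^2.
\]
\end{lemma}

\begin{proof}
Lemma \ref{dyadic} and the Sobolev inequality in the variable $\rho$ give $\|\omega\|\lesssim\rho\phi(\rho)$. Hence $\|g\|\lesssim\phi(\rho)$. For $0<\delta<1$ let $\eta=(e^{-\delta|\rho-R|}-e^{-\delta R/2})_+$, and set
\[
I=\int\eta\|h\|^2d\rho,\qquad J=\int\eta\|\omega^\circ\|^2d\rho,\qquad
G=\int\eta\|g\|^2d\rho\lesssim\frac{\phi(R)^2}{\delta}.
\]
On the support of $\eta$ we have $|\eta'|=\delta\eta+\delta e^{-\delta R/2}$. By Lemma \ref{dyadic}, for $R$ large depending on $\delta$,
\[
K:=\int|\eta'|\,\|h\|\,\|\omega^\circ\|\,d\rho\le\delta(I+J)+\phi(R)^2.
\]
The field $\eta\nabla^\perp\omega+\omega^\circ\nabla^\perp\eta=\nabla^\perp(\eta\omega)-\av\omega\nabla^\perp\eta$ is solenoidal and compactly supported. Its product with $\omega\nabla\Psi$ equals $\nabla\Psi\cdot\nabla^\perp(\eta\omega^2/2)$. By \eqref{bern} it is therefore orthogonal to $h$ in $L^2$. Since $\nabla^\perp\omega=h-g$, and $dx$ is comparable to $R\,d\rho\,d\theta$, this yields $I\lesssim G+K$.

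Next multiply the last equation of \eqref{bern2} by $\eta\omega^\circ$, and integrate by parts in $\rho$. Using $\|\partial_\rho\omega^\circ\|\lesssim\|h\|+\|g\|$ and the bound for $\Phi^\circ$, we get $J\lesssim I+G+K$. The constants do not depend on $\delta$. Fixing $\delta$ small, we conclude that $I+J\lesssim\phi(R)^2$. Finally, $|\partial_\rho\av\omega|\lesssim\|h\|+\|g\|$ controls $\av\omega-\omega_R$.
\end{proof}

We will use the following elementary fact several times.

\begin{lemma}\label{absorb}
Let $0<\gamma_0<\gamma_1$, and let $K_{kj}\ge0$ satisfy $\sum_jK_{kj}e^{-\gamma j}\lesssim e^{-\gamma k}$ for $\gamma=\gamma_0,\gamma_1$, where $j,k\ge k_0$. Suppose that $0\le I_k\lesssim e^{-\gamma_0k}$ and
\[
I_k\lesssim e^{-\gamma_1k}+\sum_jK_{kj}\,\eps_jI_j,\qquad 0\le\eps_j\to0.
\]
Then $I_k\lesssim e^{-\gamma_1k}$.
\end{lemma}

\begin{proof}
Each single term of the sum is $O(e^{-\gamma_1k})$, so we may assume that all $\eps_j$ are small. A bound $I_k\le Ae^{-\gamma_1k}+Be^{-\gamma_0k}$ then implies the same bound with $(C+A/2,B/2)$ in place of $(A,B)$. It remains to iterate.
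\end{proof}

\section{The centre of the streamlines}\label{centre}

Throughout this section $\kappa=1$ and $\phi=1/r$.

\begin{proposition}\label{round}
There is $c\in\R^2$ such that, after the change of variables \eqref{shift} with $u_\infty=-c^\perp$,
\[
r(\rho,\theta)-\rho=O(1),\qquad \|\widetilde u\|_{L^2(A_R)}=O(1).
\]
\end{proposition}

We begin with the equation for the shape of the streamlines. Put
\[
t=\log\rho,\qquad m=1+v=\frac{\rho^2}{r^2},\qquad \tau=\frac{v_t}{2m}.
\]
By \eqref{label} and \eqref{coord} we have $\av v=0$ and
\[
\eps(t):=|\lambda-1|+\sup_\theta(|v|+|v_t|+|v_\theta|)\to0.
\]
The ellipses centred at the origin are exactly the curves with $v\in\operatorname{span}\{\cos2\theta,\sin2\theta\}$. This is the reason for the choice \eqref{label}.

With $Z=\log r$ regarded as a function of $(t,\theta)$, the chain rule gives
\begin{equation}\label{chain}
\nabla\Psi=\frac{\Psi_t}{rZ_t}(e_r-Z_\theta e_\theta),\qquad
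r^2Z_t\,\Delta\Psi=\partial_t\Big(\Psi_t\frac{1+Z_\theta^2}{Z_t}\Big)-\Psi_tZ_{\theta\theta}.
\end{equation}
Multiplying the second identity by $\Psi_t/(r^2Z_t)$ and rearranging, we find
\[
\Psi_t\Delta\Psi=\partial_t\frac{|\nabla\Psi|^2}{2}
+\Psi_t^2\Big[\frac{1-Z_\theta^2}{r^2Z_t}-\partial_\theta\frac{Z_\theta}{r^2Z_t}\Big].
\]
Since $\Psi_t=\lambda\rho^2$, $Z_t=1-\tau$ and $Z_\theta=-v_\theta/(2m)$, this reads
\[
2\lambda(2+\omega)=\partial_t(\lambda^2N)+\lambda^2\Big[S+\partial_\theta\frac{v_\theta}{1-\tau}\Big],
\]
where
\begin{equation}\label{NS}
\begin{split}
N&=\frac{m+v_\theta^2/(4m)}{(1-\tau)^2}=m+\frac{v_\theta^2}{4m}+\big(1+O(|v_t|+v_\theta^2)\big)v_t,\\
S&=2N+2\,\frac{m-v_\theta^2/(4m)}{1-\tau}=4m+\Big(3+\frac{v_\theta^2}{4m^2}\Big)v_t+O(v_t^2).
\end{split}
\end{equation}
We subtract the mean and eliminate $\omega^\circ$ by \eqref{bern2}. The result is the system
\begin{equation}\label{shape}
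P=\lambda^2N^\circ+\xi_1,\qquad
P_t+\lambda^2\Big[S^\circ+\partial_\theta\frac{v_\theta}{1-\tau}\Big]=\xi_2.
\end{equation}
Here the first equation defines $P$, while $\xi_1=-2\rho^{-2}\Phi^\circ$ and $\xi_2=4\rho^{-2}\Phi^\circ-2\rho^{-1}(h\cdot X_\rho)^\circ$. Let $|\cdot|_k$ be the norm of $L^2(k,k+1)$ in the variable $t$. By \eqref{bern2} and Lemma \ref{dyadic},
\begin{equation}\label{xi}
\xi:=\|\xi_1\|+\|\xi_2\|\lesssim\rho^{-1}\|h\|,\qquad |\xi|_k\lesssim e^{-2k}.
\end{equation}

By \eqref{NS} we may write \eqref{shape} as
\begin{gather*}
P=v+v_t+F_1,\qquad P_t+4v+3v_t+v_{\theta\theta}=F_2+\partial_\theta F_3,\\
b:=\|F_1\|+\|F_2\|+\|F_3\|\lesssim\eps(\|v_t\|+\|v_\theta\|)+\xi.
\end{gather*}
For $n\neq0$ let $v_n=\av{ve^{in\theta}}$, $P_n=\av{Pe^{in\theta}}$ and $z_n^\pm=P_n+(1\pm|n|)v_n$. Then
\begin{equation}\label{modes}
\frac{dz_n^\pm}{dt}=(-2\pm|n|)z_n^\pm+|n|\varrho_n^\pm,\qquad \sum_{n,\pm}|\varrho_n^\pm|^2\lesssim b^2.
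\end{equation}
The only zero exponent belongs to $\zeta=z_2^+$ and its conjugate $z_{-2}^+$. Let $\widehat z(t)$ be the $\ell^2$ norm of all the other components, and put $I_k=|\zeta|_k+|\widehat z|_k$. The quantity $|\zeta|+\widehat z$ is comparable to $\|P\|+\|v_\theta\|$. Hence $I_k\to0$ and, for large $t$,
\begin{equation}\label{bk}
\|v_t\|+\|v_\theta\|\lesssim|\zeta|+\widehat z+\xi,\qquad
|b|_k\lesssim\eps_kI_k+e^{-2k},\qquad \eps_k:=\sup_{[k,k+1]}\eps.
\end{equation}
We integrate \eqref{modes} from a fixed large time if the exponent $\sigma=-2\pm|n|$ is negative, and from infinity if it is positive. For $\sigma\ne0$ we have $|n|\le3|\sigma|$. So convolution with $|n|e^{-|\sigma t|}$ maps $L^2(j,j+1)$ to $L^2(k,k+1)$ with norm at most $6e^{-|\sigma|(|k-j|-1)_+}$. Consequently
\begin{equation}\label{duh}
|\widehat z|_k\lesssim e^{-k}+\sum_je^{-|k-j|}|b|_j,\qquad
\operatorname*{osc}_{[k,k+1]}\zeta\lesssim|b|_k.
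\end{equation}

These inequalities give no rate of decay for $\zeta$, which measures the eccentricity. For that we need the precise nonlinear structure. Let $Q$ be the orthogonal projection onto $\operatorname{span}\{\cos2\theta,\sin2\theta\}$, and set
\[
E=\|v\|^2,\qquad D=\av{Pv},\qquad d^2=\|v_t\|^2+\|(v-Qv)_\theta\|^2.
\]
Thus $d$ measures the distance from a family of homothetic ellipses.

\begin{lemma}\label{mono}
Suppose that $E>0$ for large $t$. Then there is a function $\mathcal E=(1+O(\eps))E$ such that, for large $t$,
\[
(D\mathcal E)_t\ge\tfrac14Ed^2-CE\big(|v_1|^2+\xi\big).
\]
\end{lemma}

\begin{proof}
Let $\delta=\|v-Qv\|\le\min\{d,E^{1/2}\}$. For fixed $t$ choose $v^*=\sqrt{2E}\cos2(\theta-\theta_0)$ such that $Qv$ is a nonnegative multiple of $v^*$. Then $\|v-v^*\|\le2\delta$, $\|(v-v^*)_\theta\|\le3d$ and $|v^*|+|v^*_\theta|\lesssim E^{1/2}\le\eps$. Since $(v_\theta^*)^2=4(2E-(v^*)^2)$, we have
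\begin{equation}\label{ell}
\|v_\theta^2-4(2E-v^2)\|\lesssim\eps d,\qquad \|E+v^2+(v^*)^2\|\lesssim\eps E^{1/2}.
\end{equation}
Note also that $|E_t|\le2E^{1/2}d$.

By \eqref{shape},
\[
D_t=\lambda^2\av{Nv_t-Sv+\frac{v_\theta^2}{1-\tau}}+O(\xi).
\]
Insert \eqref{NS}. The terms containing $v_tv_\theta^2$ have the total coefficient
\[
\frac1{4m}-\frac{v}{4m^2}+\frac1{2m}=\frac{3+2v}{4(1+v)^2}.
\]
With \eqref{ell} we obtain
\begin{equation}\label{Dt}
D_t=\lambda^2\big[\|v_t\|^2+\|v_\theta\|^2-4E-E_t+L+O(\eps d^2)\big]+O(\xi),
\end{equation}
where
\[
L=\av{v_t\,\frac{(2E-v^2)(3+2v)}{(1+v)^2}}=O(\eps E^{1/2}d).
\]
In the same way \eqref{NS} and \eqref{ell} give
\begin{equation}\label{D}
D=\lambda^2\big[D_0(E)+\tfrac12E_t+O(\eps E^{1/2}d)\big]+O(E^{1/2}\xi),
\end{equation}
where
\[
D_0(E)=E+\av{\frac{v^*(2E-(v^*)^2)}{1+v^*}}=2E-1+\sqrt{1-2E}=E+O(E^2).
\]

The term $L-E_t$ in \eqref{Dt} is of first order in $d$ and has no sign. We remove it by an integrating factor. Define
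\[
G(s,E)=\frac1{D_0(E)}\int_0^s\frac{(2E-\sigma^2)(3+2\sigma)}{(1+\sigma)^2}\,d\sigma,\qquad
G_0(E)=\av{(\partial_EG)(v^*,E)}.
\]
The function $G_0$ depends on $E$ alone. For small $s$ and $E$ we have $|\partial_sG|\lesssim(E+s^2)/E$ and $|\partial_s\partial_EG|\lesssim(E+s^2)/E^2$. Together with \eqref{ell}, this shows that $\av{G(v,E)}=O(\eps)$ and
\[
G_0(E)=O(E^{-1/2}),\qquad
\av{(\partial_EG)(v,E)}=G_0(E)+O(\eps E^{-3/2}\delta).
\]
We set
\[
\mathcal E=E\exp\Big\{\int_0^E\Big(\frac1{D_0(s)}-\frac1s+G_0(s)\Big)ds-\av{G(v,E)}\Big\}=(1+O(\eps))E.
\]
Since $\frac d{dt}\av{G(v,E)}=L/D_0+E_t\av{(\partial_EG)(v,E)}$, we get
\[
\frac{\mathcal E_t}{\mathcal E}=\frac{E_t-L}{D_0}+O\Big(\frac{\eps\delta d}{E}\Big).
\]
Multiply this by \eqref{D}, and use $\delta\le\min\{d,E^{1/2}\}$ and $d\lesssim1$:
\[
D\,\frac{\mathcal E_t}{\mathcal E}=\lambda^2\Big[E_t-L+\frac{E_t^2}{2D_0}+O(\eps d^2)\Big]+O(\xi).
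\]
When we add \eqref{Dt}, the first order terms cancel, and $E_t^2/(2D_0)$ is nonnegative. The lemma now follows from
\[
\|v_\theta\|^2-4E=\sum_{n\neq0}(n^2-4)|v_n|^2\ge\tfrac12\|(v-Qv)_\theta\|^2-7|v_1|^2.\qedhere
\]
\end{proof}

The first half of the next proof is a variant of the alternative of Merle and Zaag \cite{MZ} between neutral and decaying modes.

\begin{lemma}\label{rate}
We have $I_k\lesssim e^{-k/4}$.
\end{lemma}

\begin{proof}
Suppose not. Then $J_k=\max_je^{-|k-j|/4}I_j$ satisfies $e^{k/4}J_k\to\infty$ and $J_j\le e^{|k-j|/4}J_k$. By \eqref{bk} and \eqref{duh},
\begin{equation}\label{small}
|\widehat z|_k+|b|_k+\operatorname*{osc}_{[k-1,k+2]}\zeta=o(J_k).
\end{equation}
Let the maximum defining $J_k$ be attained at $j$. Then $j\to\infty$ with $k$, and $J_j=I_j$. So \eqref{small} at $j$ gives $I_{j\pm1}\ge|\zeta|_{j\pm1}\ge(1-o(1))I_j$. For large $k$ this contradicts maximality unless $j=k$. Hence $J_k=I_k$.

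We have $v_n=(z_n^+-z_n^-)/(2|n|)$, $v_t=P-v-F_1$ and $P_2-v_2=z_2^-$. Thus $d\lesssim\widehat z+b$, and \eqref{small} yields
\begin{equation}\label{neutral}
|d|_k+e^{-k/4}=o(I_k),\qquad E(t)=\big(\tfrac18+o(1)\big)I_k^2\quad(k\le t\le k+1).
\end{equation}
In particular $E>0$, and $E(t)\le2e^{(t-s)/2}E(s)$ for $t\ge s$ when $s$ is large.

We next estimate the first Fourier mode. At $(v,v_t,v_\theta)=(Qv,0,(Qv)_\theta)$ the expressions $N$, $S$ and $v_\theta/(1-\tau)$ are $\pi$-periodic in $\theta$, so their first Fourier coefficients vanish. Their nonlinear parts have Lipschitz constants $O(\eps)$. Therefore the first Fourier coefficients of $F_1,F_2,F_3$ are $O(\eps d+\xi)$. For $Y=|z_1^+|^2+|z_1^-|^2$ we deduce
\[
|v_1|^2\le Y\lesssim d^2+\xi^2,\qquad Y_t\le-Y+C(\eps^2d^2+\xi^2).
\]
Gronwall's inequality and the slow growth of $E$ give
\[
\int_{t_1}^{t_2}EY\,dt\lesssim E(t_1)Y(t_1)+\int_{t_1}^{t_2}E(\eps^2d^2+\xi^2)\,dt.
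\]
Integrate the inequality of Lemma \ref{mono}, absorb the term with $\eps^2d^2$, and use \eqref{xi}. For large $t_1$ and all $t_2>t_1$ we find
\[
(D\mathcal E)(t_2)\ge(D\mathcal E)(t_1)-CE(t_1)\big(Y(t_1)+e^{-2t_1}\big).
\]
By \eqref{xi} and \eqref{neutral} there is a sequence $t_1\to\infty$ along which $d+\xi=o(E^{1/2})$. Along it, by \eqref{D}, the right-hand side equals $(1+o(1))E(t_1)^2$. Fixing such a large $t_1$, we see that $D\mathcal E$ is bounded below by a positive constant on $(t_1,\infty)$. This is impossible, because $|D|\lesssim1+\xi$ and $\mathcal E\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{round}]
By Lemma \ref{rate} we can now integrate the equation for $\zeta$ from infinity. This gives
\[
I_k\lesssim e^{-k}+\sum_j\min\{1,e^{j-k}\}|b|_j.
\]
By \eqref{bk} and Lemma \ref{absorb}, $I_k\lesssim e^{-3k/4}$. Hence $\vartheta=\|v_t\|^2+\|v_\theta\|^2+\xi$ satisfies $\int_k^{k+1}\vartheta\,dt\lesssim e^{-3k/2}$, and $E\lesssim e^{-3t/2}$. The first Fourier mode of \eqref{shape} is
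\[
P_1=\lambda^2(v_1+v_1')+O(\vartheta),\qquad P_1'+3\lambda^2(v_1+v_1')=O(\vartheta).
\]
So $P_1'+3P_1=O(\vartheta)$. It follows that, for some $c\in\mathbb C\simeq\R^2$,
\begin{equation}\label{first}
P_1=O(e^{-3t/2}),\qquad v_1=-ce^{-t}+O(e^{-3t/2}).
\end{equation}
The centroid of the region enclosed by a streamline is
\[
\frac{2\av{r^3e^{i\theta}}}{3\av{r^2}}=-\rho v_1+O(\rho E),
\]
and it tends to $c$.

Now make the change \eqref{shift} with $u_\infty=-c^\perp$. Everything proved so far applies to the new solution. Since $y^\perp+u_*=x^\perp+u$, the function $\Psi$ changes only through the centre of the term $\beta x/|x|^2$, that is, by a constant plus $O(|x|^{-1})$. Each new streamline therefore lies between two old ones at distance $O(\rho^{-2})$, and the centroids have the same limit $y=0$. Thus \eqref{first} holds in the new variables with $c=0$.

We now have $z_{1}^\pm=O(e^{-3t/2})$, and the negative exponents with $|n|\ge2$ are less than $-3$. Hence
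\[
I_k\lesssim e^{-3k/2}+\sum_j\min\{1,e^{3(j-k)}\}|b|_j,
\]
and Lemma \ref{absorb} gives $I_k\lesssim e^{-3k/2}$. This allows us to integrate the equation for $z_1^+$ from infinity too, so that
\[
I_k\lesssim e^{-3k}+\sum_j\min\{e^{j-k},e^{3(j-k)}\}|b|_j.
\]
A last use of Lemma \ref{absorb} gives $I_k\lesssim e^{-2k}$. By \eqref{bk},
\begin{equation}\label{H1}
\int_k^{k+1}\big(\|v_t\|^2+\|v_\theta\|^2\big)dt\lesssim e^{-4k}.
\end{equation}

As $v$, $v_t$ and $v_\theta$ are bounded, the norm of $v$ in $W^{1,4}((k,k+1)\times S^1)$ is $O(e^{-k})$. So $v=O(1/\rho)$, which means that $r-\rho=O(1)$.

Finally, let $\Lambda(\theta)=\sup_{R/2<r<4R}|\nabla^2\Psi(re_r)|$. By Lemma \ref{dyadic} and the Sobolev inequality in $r$, we have $\int\Lambda^2d\theta\lesssim1$. For $R<\rho<2R$ we compare $\nabla\Psi$ at $\rho e_r$ with its value \eqref{chain} at $X(\rho,\theta)$:
\[
|\nabla\Psi(\rho e_r)-\lambda(\rho)\rho\,e_r|\lesssim\rho\big(|v|+|v_t|+|v_\theta|+\Lambda(\theta)\|v_\theta\|\big).
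\]
By \eqref{H1}, the field $\nabla\Psi$ differs from a rotation invariant field by $O(1)$ in $L^2(A_R)$. The same is then true of $u$, which proves the estimate of $\widetilde u$.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{proof1}

When $\kappa=1$ we work in the variables of Proposition \ref{round}, and keep the letters $x,u,p$. We return to polar coordinates, and set
\[
V=\overline{u^\theta},\qquad [F]_R=\Big(\frac1R\int_{||x|-R|<1}|F|^2dx\Big)^{1/2}.
\]
Let $\phi$ be admissible. Since $r-\rho=O(1)$ in both cases, Lemma \ref{thin} gives
\begin{equation}\label{ring}
[h]_R+[\omega-\omega_R]_R\lesssim\phi(R).
\end{equation}
We know that $V=o(r)$, and $\int_R^{2R}|V''|^2dr\lesssim1/R$ by Lemma \ref{dyadic}. By interpolation, $V'\to0$.

\begin{lemma}\label{point}
We have $\widetilde\omega=O(\phi)$, $\omega=O(r\phi)$ and $\omega\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
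If $\kappa=1$, then $\widetilde u$ and $\nabla^2\widetilde u$ are bounded in $L^2(A_R)$, so $\widetilde u$ is bounded. Let $\gamma=1+\kappa V(R)/R$, which tends to $1$. In both cases $x^\perp+\kappa u-\gamma x^\perp$ is bounded on $||x|-R|<1$, uniformly in $R$. The vorticity obeys
\[
-\Delta\omega+(x^\perp+\kappa u)\cdot\nabla\omega=-\dv f^\perp.
\]
Let $|x_0|=R$. The function $\varpi(x,t)=\omega(e^{i\gamma t}x)-\omega_R$ then solves
\[
\partial_t\varpi-\Delta\varpi+B\cdot\nabla\varpi=\dv F\quad\text{in }\mathcal Q=B_1(x_0)\times(-1,1),
\]
with $|B|\lesssim1$ and $|F|\lesssim\phi(R)$. The local boundedness theorem for parabolic equations \cite[Chapter III, \S8]{LSU} gives
\[
|\varpi(x_0,0)|\lesssim\|\varpi\|_{L^2(\mathcal Q)}+\|F\|_{L^\infty(\mathcal Q)}.
\]
Integration in $t$ is integration along circles, so $\|\varpi\|_{L^2(\mathcal Q)}\lesssim[\omega-\omega_R]_R$. By \eqref{ring}, $\omega=\omega_R+O(\phi(R))$ on $|x|=R$. This proves the first two claims. The third follows from $\overline\omega=V'+V/r\to0$.
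\end{proof}

Let $\eta_\ell=\ell^{-2}\eta_1(\cdot/\ell)$ be a radial mollifier supported in $B_\ell(0)$. The logarithmic potential $G_\ell$ of $\delta_0-\eta_\ell$ vanishes outside $B_\ell(0)$, and $\|\nabla G_\ell\|_{L^1}\lesssim\ell$. Since $\Delta\widetilde u=\nabla^\perp\widetilde\omega$, Lemma \ref{point} gives
\begin{equation}\label{moll}
|(\widetilde u-\eta_\ell*\widetilde u)(x)|\lesssim\ell\,\phi(|x|)\qquad(\ell\le|x|/2).
\end{equation}
For $\kappa=1$ we have $|\eta_\ell*\widetilde u|\lesssim1/\ell$ by Proposition \ref{round}. The choice $\ell=|x|^{1/2}$ yields
\begin{equation}\label{half}
\kappa\,\widetilde u=O(|x|^{-1/2}).
\end{equation}

The essential estimate is the following one. Put
\[
H=h-\kappa\,\omega\,\widetilde u^\perp,\qquad H_j=\sup\{[H]_R:\ e^j\le R\le e^{j+1}\}.
\]
By \eqref{ring} and \eqref{half}, $H_j\lesssim e^{-j/2}$.

\begin{lemma}\label{cauchy}
There is $u_0\in\R^2$ such that, for $e^k\le|x|\le e^{k+1}$,
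\[
|\widetilde u(x)-u_0|\lesssim e^{-2k}+\phi(e^k)+\sum_j\min\{1,e^{2(j-k)}\}H_j.
\]
\end{lemma}

\begin{proof}
With $W=r+\kappa V$, equation \eqref{bern} reads
\begin{equation}\label{polar}
\partial_r\Phi-W\omega=H^r,\qquad \partial_\theta\Phi=rH^\theta.
\end{equation}
In particular $|\widetilde\Phi|\lesssim r\overline{|H|}$. We subtract from $\widetilde u$ its inviscid part, and consider
\[
w=\widetilde u-\frac{\widetilde\Phi}{W}\,e_\theta.
\]
By \eqref{polar},
\[
\dv w=-\frac{H^\theta}{W},\qquad
\curl w=-\frac{\widetilde H^r}{W}-\frac{\widetilde\Phi}{r}\Big(\frac rW\Big)'.
\]
Since $(r/W)'=O(1/r)$, both are $O\big((|H|+\overline{|H|})/r\big)$. Moreover, by \eqref{moll},
\begin{equation}\label{compare}
|\widetilde u-\eta_1*w|(x)\lesssim\phi(|x|)+[H]_{|x|}.
\end{equation}

Extend $w$ to the plane by means of a radial cut-off function which equals one near infinity. We still have $\overline w=0$. Identify $\R^2$ with $\mathbb C$, and let
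\[
\sigma=(\partial_1+i\partial_2)(w_1-iw_2)=\dv w-i\curl w.
\]
Then $\sigma$ has mean zero on every circle $|x|=r$, and $[\sigma]_R\lesssim[H]_R/R$ for large $R$. The kernel $K=\eta_1*(2\pi x)^{-1}$ satisfies $|K(x)|\lesssim(1+|x|)^{-1}$, and it equals $(2\pi x)^{-1}$ for $|x|>1$. Let $|x|=R\in[e^k,e^{k+1}]$. We split $\int K(x-y)\sigma(y)\,dy$ into three parts.

On $|y|<R/2$ we may replace $K(x-y)$ by $K(x-y)-K(x)=O(|y|/R^2)$. This part is bounded by a multiple of $e^{-2k}+\sum_{j\le k}e^{2(j-k)}H_j$. On $|y|>2R$ the kernel is $O(1/|y|)$, which gives $\sum_{j\ge k}H_j$. We cover the rest by the rings $S_l=\{||y|-R-l|<1\}$ with integers $-R/2\le l\le R$. We have
\[
\|K(x-\cdot)\|_{L^2(S_l)}\lesssim(1+|l|)^{-1/2},\qquad
\|\sigma\|_{L^2(S_l)}\lesssim R^{-1/2}\max_{|j-k|\le1}H_j.
\]
As $\sum_l(1+|l|)^{-1/2}\lesssim R^{1/2}$, this part is $O(\max_{|j-k|\le1}H_j)$. So $K*\sigma$ obeys the bound of the lemma.

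The function $w_1-iw_2-(2\pi x)^{-1}*\sigma$ is entire. It therefore equals its mollification $\eta_1*(w_1-iw_2)-K*\sigma$, which is $o(|x|)$ by (ii) and \eqref{compare}. By Liouville's theorem it is constant. Together with \eqref{compare}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{growth} we have (ii), and hence $\Gamma=o(r^2)$. Take $\phi=1/r$. If $\kappa=0$, then $H_j\lesssim e^{-j}$, and Lemma \ref{cauchy} gives $\widetilde u-u_0=O(1/r)$. In this case we set $u_\infty=u_0$.

If $\kappa=1$, then $u_\infty$ is given by Proposition \ref{round}, and $u_0=0$ by \eqref{half}. Let $U_k$ be the supremum of $|\widetilde u|$ over $e^k\le|x|\le e^{k+1}$. Since $\omega\to0$,
\[
H_j\lesssim e^{-j}+o(1)(U_{j-1}+U_j+U_{j+1}).
\]
Lemma \ref{cauchy}, \eqref{half} and Lemma \ref{absorb} with $(\gamma_0,\gamma_1)=(1/2,1)$ give $U_k\lesssim e^{-k}$.

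In both cases $\widetilde u_*=O(1/r)$. This is \eqref{main}, and \eqref{main2} follows from \eqref{ode}.

Now apply the preceding lemmas to $u_*$, with any $\phi$ which is admissible for $u_*$. By Lemma \ref{point} we have $\omega\widetilde u_*=O(\phi)$. Therefore
\begin{equation}\label{general}
[H]_r\lesssim\phi(r),\qquad
|\widetilde u_*|\lesssim\int_1^\infty\min\Big\{1,\frac{s^2}{r^2}\Big\}\phi(s)\frac{ds}{s}.
\end{equation}
Let $f=o(|x|^{-1})$. Choose a bounded positive nonincreasing function $\eps(r)\to0$ which dominates $r|f|+|u_*|/r$ for large $r$. Then $\phi(r)=r^{-2}\int_0^r\eps(s)\,ds$ is admissible and $\phi=o(1/r)$. By \eqref{general}, $\widetilde u_*=o(1/r)$, which proves the last assertion.
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{existence}}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{main2},
\[
(r^{-\mu}\Gamma)'=-r^{-\mu-1}\big(M+O(1)\big).
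\]
If $\mu\ge2$, then $r^{-\mu}\Gamma\to0$ and we integrate from infinity. This also shows that the integral defining $M_*$ converges. If $\mu<0$, we integrate from $r_0$. In both cases $\mu\Gamma=M_*+O(1)$, with $o(1)$ in place of $O(1)$ when $f=o(|x|^{-1})$. Note that $2\pi\mu=4\pi-\kappa\beta$ and $y/|y|^2=x/|x|^2+O(|x|^{-2})$. The first two assertions now follow from \eqref{main}.

For the third we may assume that $s\le3$. Since $u_*=O(1/r)$, the function $\phi=r^{-s}$ is admissible for $u_*$. By \eqref{general}, $\widetilde u_*=O(r^{-s'})$ with $s'=\min\{s,2\}$. The right-hand side of \eqref{ode} is then $\alpha+O(r^{1-s'})$. As $\mu\ge2$, we get $\mu\Gamma=\alpha+O(r^{1-s'})$, as required.

For the last assertion we may assume that $1<s<2$. Again $\phi=r^{-s}$ is admissible, and $\widetilde u_*=O(r^{-s})$. Interpolation between $\|u_*\|_{L^2(A_R)}\lesssim1$ and Lemma \ref{dyadic} gives $\|\nabla u\|_{L^2(A_R)}^2\lesssim R^{1-s}$. So $\nabla u\in L^2(\Omega)$. Clearly $f\cdot u_*\in L^1(\Omega)$. The radial component of the averaged equation is
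\[
\overline{p_*}\,'=\overline{f^r}-\kappa\,\overline{(u_*\cdot\nabla u_*)^r}.
\]
The right-hand side is integrable in $r$, so $\overline{p_*}$ has a limit $p_\infty$. By \eqref{polar}, \eqref{general} and the definition of $\Phi$, we have $\|\widetilde p_*\|_{L^2(A_R)}\lesssim R^{2-s}$.

Multiply the equation by $u_*$ and integrate over $\Omega\cap B_r(c)$. We obtain the asserted identity on this domain, with the additional term
\[
\int_{|y|=r}\Big\{\big((\nabla u+(\nabla u)^T)e_r\big)\cdot u_*-\widetilde p_*\,\widetilde u_*^{\,r}-\frac\kappa2|u_*|^2u_*^r\Big\}d\sigma+\beta(\overline{p_*}-p_\infty).
\]
Its mean over $R<r<2R$ is $O(R^{-1}+R^{2-2s})+o(1)$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
For $\kappa=0$ the difference $M_*-2\Gamma_0$ is constant, so the necessity is part of Theorem \ref{criterion}. By the energy identity, the difference of two solutions is a rigid motion, and hence zero.

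For the sufficiency we use two known results.
\begin{itemize}
\item By Farwig, Hishida and M\"uller \cite{FHM}, the linear system in $\R^2$ with a force in $L^3(\R^2)$ has a solution for which $\nabla^2u$ and $x^\perp\cdot\nabla u-u^\perp$ belong to $L^3(\R^2)$.
\item By Hishida \cite[Theorem 2.2]{H}, the linear system in $\Omega$ has a solution with $u|_{\partial\Omega}=ax^\perp$ and $u\to0$ whenever the force is smooth and bounded, satisfies \eqref{old}, and equals $\dv F$ with $F\in L^2(\Omega)$.
\end{itemize}
The second result covers every smooth bounded force with bounded support. Indeed, we may extend such a force into the obstacle so that its integral vanishes, and take for $F$ the gradient of its logarithmic potential.

Let $\chi$ be a smooth radial function which vanishes on $B_{2R_0}(0)$ and equals one near infinity. Let $u_1$ be a solution in $\R^2$ as above with the force $\chi f\in L^3(\R^2)$. It is smooth by interior regularity, and $\widetilde u_1$ is a solution with the force $\chi\widetilde f$. The operator $u\mapsto x^\perp\cdot\nabla u-u^\perp$ acts as $\partial_\theta$ on the polar components. So the Poincar\'e inequality on circles gives $\widetilde u_1\in L^3(\R^2)$. Thus $\widetilde u_1\in W^{2,3}(\R^2)$, and $\widetilde u_1\to0$ at infinity.

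The function \eqref{gamma0} satisfies $2\Gamma_0-r\Gamma_0'=\int_{\Omega\cap B_r(0)}x^\perp\cdot f\,dx$. Differentiation shows that $\Gamma_0x^\perp/(2\pi|x|^2)$, with a radial pressure, is a solution for $|x|>R_0$ with the force $\overline f$. Its sum with $\widetilde u_1$ has zero flux, and so equals $\nabla^\perp\psi$ for some $\psi$. The field $\nabla^\perp(\chi\psi)$, with the pressure cut off by $\chi$, solves the system in $\Omega$ with a force that differs from $f$ by a smooth bounded field of bounded support. We correct this difference and the boundary value by Hishida's result. The solution so obtained tends to zero at infinity, and it is $O(|x|^{-1})$ by Theorem \ref{criterion}.
\end{proof}

\end{document}
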